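# A first-moment proof of the expected complexity of barcode reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giunti, Houry, Kerber and Söls bounded the expected fill-in and cost of the standard persistence algorithm on random Čech, Vietoris–Rips and Erdős–Rényi filtrations. We give a short, self-contained proof of all three of their main theorems. It counts pairs of rows by linearity of expectation, and uses no vanishing theorem for homology and no concentration inequality. It also removes all logarithmic factors from the bounds.

## 1. The theorem

### Setting

Fix integers $d,k\ge1$; implied constants depend only on them. Assume $n\ge4k+4$. A *simplex* is a nonempty subset of $\{1,\dots,n\}$. We write $\sigma+v$ and $\sigma-u$ for adding and deleting a vertex.

Let $X_1,\dots,X_n$ be independent uniform points of $Q=[-\frac12,\frac12]^d$. Let $B(z,t)$ be the closed ball with centre $z$ and radius $t$, and let $B_\sigma$ be the smallest closed ball containing $\{X_i:i\in\sigma\}$. Each simplex has a *value* $\rho(\sigma)$, given by one of three models.

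- **Čech:** the radius of $B_\sigma$.
- **Vietoris–Rips:** the diameter of $\{X_i:i\in\sigma\}$.
- **Erdős–Rényi:** the largest weight of an edge of $\sigma$, where edges have independent uniform weights in $[0,1]$. Vertices have value $0$.

Simplices of the same size are ordered by value, with ties broken lexicographically. Call this order $\prec$. As in [GHKS], the underlying vertex order $<$ is the order of the indices, except in the Vietoris–Rips model, where $u<v$ means $|X_u|<|X_v|$. (We do not relabel the points.) For $k=1$ we allow ties to be broken in any way.

The *boundary matrix* $D$, over $\mathbb Z_2$, has a row for each simplex with $k+1$ vertices and a column for each simplex with $k+2$ vertices, both in the order $\prec$. Column $\tau$ has ones at the $k+2$ facets $\tau-u$. The *pivot* of a nonzero column is its last nonzero row.

The standard algorithm [ELZ] treats the columns from left to right. While the current column has the same pivot as an earlier column, it adds that earlier column to the current one. Call the result $R$. The *fill-in* $\#R$ is the number of nonzero entries of $R$. The *cost* is the sum, over all additions, of the number of nonzero entries of the added column.

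**Theorem.**

1. *In the Čech and Vietoris–Rips models, for every $k\ge1$,*
$$\mathbb E[\#R]\le (k+2)\binom n{k+1}+O(n^2),\qquad \mathbb E[\mathrm{cost}]=O(n^{2k+3}).$$
2. *In the Erdős–Rényi model with $k=1$,*
$$\mathbb E[\#R]=O(n^3),\qquad \mathbb E[\mathrm{cost}]=O(n^6).$$

The fill-in bound in part 1 has the optimal order for every $k$. Indeed, the columns containing a fixed vertex are linearly independent, so $\#R\ge\operatorname{rank}D\ge\binom{n-1}{k+1}$.

### Previous results

To my knowledge, the best previous bounds are Main Theorems 1–3 of Giunti, Houry, Kerber and Söls [GHKS], which extend [GHK] and are the bounds used in the recent paper [GW]. They are:

- Čech and Vietoris–Rips: expected fill-in $O(n^2\log^{2k}n+n^{k+1})$ and cost $O(n^{k+4}\log^{2k}n+n^{2k+3})$.
- Erdős–Rényi, $k=1$: expected fill-in $O(n^3\log n)$ and cost $O(n^6\log n)$.

I know of no other proof of these bounds. Their argument ties changed columns to nonzero Betti numbers through a "good order" property, and then shows that the Betti numbers vanish above a threshold with polynomially small failure probability. The vanishing step uses the nerve theorem for Čech and discrete Morse theory for Vietoris–Rips, both following Kahle [K]. For Erdős–Rényi it uses a quantitative reworking of a theorem of DeMarco, Hamm and Kahn [DHK]. In the geometric models, an induction with Chernoff bounds then counts the simplices below the threshold.

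For $k=1$, Blaser, Høivik and Vågset [BHV] showed that the pivots of changed columns are edges with an empty lune (Vietoris–Rips) or an empty diametral ball (Čech); see also [KMRT]. For points with distinct distances, they deduce a deterministic cost bound $O(n^6)$ for Vietoris–Rips and planar Čech filtrations.

### What is new

The main contribution is the proof in Sections 2–4, which needs none of the machinery above. Its only outside inputs are $\partial\partial=0$ and the fact that the smallest enclosing ball is unique and centred in the convex hull of the points. The Erdős–Rényi case reduces to a single integral.

The theorem contains all three results of [GHKS] and is strictly stronger for $k=1$. In particular, the geometric fill-in for $k=1$ is $\Theta(n^2)$.

Section 5, which the proof does not need, has two by-products. One is a bound for the Erdős–Rényi model in every degree. The other is an example showing that the good order property can fail for Vietoris–Rips filtrations with $k=2$.

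Several ideas are borrowed, and all are proved here.

- Inequality (1) and the split into changed and unchanged columns come from [GHK, GHKS].
- Observation (A) is the apparent pairs lemma; see [B].
- The role of empty balls in Čech filtrations is known from [BE]; see also [BR, BGSS].
- Case 2 of Lemma 2 adapts Kahle's matching and volume estimate [K] from a single scale to the whole filtration.

## 2. Reduction to counting pairs, and the Erdős–Rényi case

Each addition moves the pivot of the current column to an earlier row or makes the column zero. So each column of $R$ is added at most once to any given column, and
$$\mathrm{cost}\le\binom n{k+2}\,\#R.\tag{1}$$

Call a row *bad* if it is the pivot of a column of $R$ that differs from the corresponding column of $D$. Let
$$Z=\#\{(\sigma,\sigma'):\ \sigma,\sigma'\text{ are rows},\ \sigma\text{ is bad},\ \sigma'\prec\sigma\}.$$
The nonzero columns of $R$ have distinct pivots, so there are at most $\binom n{k+1}$ of them. An unchanged column has $k+2$ nonzero entries. A changed nonzero column has its pivot $\sigma$ and at most one entry for each $\sigma'\prec\sigma$. Hence
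$$\#R\le(k+2)\binom n{k+1}+Z.\tag{2}$$
It therefore suffices to prove $\mathbb E Z=O(n^2)$ for part 1 and $\mathbb E Z=O(n^3)$ for part 2.

We discard a null event and assume the following. The edge values are positive and distinct, the norms $|X_i|$ are distinct, and $X_u$ is never on the boundary of $B_\eta$ when $u\notin\eta$. The last condition holds almost surely because $X_u$ is independent of $B_\eta$ and a sphere has volume zero.

> **(A)** Let $\tau$ be the first column containing the row $\sigma$. If $\sigma$ is the last facet of $\tau$, then $\sigma$ is not bad.

Indeed, all earlier columns of $D$ vanish in row $\sigma$, and hence so do all earlier columns of $R$. So column $\tau$ is left unchanged, and it is the unique column of $R$ with pivot $\sigma$.

Call $v\notin\sigma$ *addable* to $\sigma$ if $\rho(\sigma+v)=\rho(\sigma)$. If an edge $\sigma$ has an addable vertex, then the first triangle containing it has value $\rho(\sigma)$. Since edge values are distinct, $\sigma$ is the last edge of that triangle. So (A) gives the following, however ties are broken.

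> **(B)** For $k=1$, a bad row has no addable vertex.

**Proof of part 2.** Fix distinct edges $\sigma,\sigma'$ and condition on $\rho(\sigma)=p$. Then $\sigma'\prec\sigma$ with probability $p$. There are at least $n-4$ vertices outside $\sigma\cup\sigma'$, and each is addable to $\sigma$ with probability $p^2$. These events concern disjoint sets of edges, so they are independent. By (B),
$$\mathbb P(\sigma\text{ bad},\ \sigma'\prec\sigma)\le\int_0^1p\,(1-p^2)^{n-4}\,dp=\frac1{2(n-3)}.$$
There are fewer than $n^4$ pairs, so $\mathbb EZ=O(n^3)$. ∎

## 3. A bad row has an empty region

Call $u\in\sigma$ *removable* from $\sigma$ if $\rho(\sigma-u)=\rho(\sigma)$. We use two properties. The first is immediate from the definition of the lexicographic order.

> **(L)** If $a,b\notin\eta$ and $\rho(\eta+a)=\rho(\eta+b)$, then $\eta+a\prec\eta+b$ exactly when $a<b$.
>
> **(G)** If distinct vertices $u,v$ are removable from $\tau$, then $u$ is removable from $\tau-v$.

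For Vietoris–Rips and Erdős–Rényi, (G) holds because the removable vertices are exactly those outside the edge of largest value.

For Čech, nested simplices of equal value have the same smallest ball, by uniqueness. Thus $B_{\tau-u}=B_\tau=B_{\tau-v}$. The point $X_u$ is not on the boundary of $B_{\tau-u}$, so it is interior to $B_{\tau-v}$. Deleting an interior point does not change the smallest ball, since the centre remains a local, hence global, minimum of the convex function $z\mapsto\max_i|z-X_i|$. This proves (G).

**Lemma 1.** *Let $\sigma$ be a bad row, with ties broken lexicographically.*

*(a) If $v$ is addable to $\sigma$, then some $u<v$ is removable from $\sigma$.*

*(b) If $u$ is removable from $\sigma$, then some $w<u$ with $w\notin\sigma$ is addable to $\sigma-u$.*

*Proof.* (a) We may take $v$ to be the smallest addable vertex. By (L), $\tau=\sigma+v$ is the first column containing $\sigma$. By (A), it has a facet $\tau-u\succ\sigma$, with $u\in\sigma$. Then
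$$\rho(\sigma)\le\rho(\tau-u)\le\rho(\tau)=\rho(\sigma).$$
So $u$ and $v$ are both removable from $\tau$, and (G) makes $u$ removable from $\sigma$. Property (L) with $\eta=\sigma-u$ gives $u<v$.

(b) The column of $R$ with pivot $\sigma$ is a sum of boundaries, so its boundary is zero. It therefore contains a second simplex with facet $\sigma-u$, say $\sigma-u+w\prec\sigma$, where $w\notin\sigma$. Then
$$\rho(\sigma)=\rho(\sigma-u)\le\rho(\sigma-u+w)\le\rho(\sigma).$$
So $w$ is addable to $\sigma-u$, and (L) gives $w<u$. ∎

We need one volume estimate. Put $Q_s=Q\cap B(0,s)$, so that $Q=Q_{\sqrt d/2}$. For $z\in Q_s$ and $0<t\le2s\le\sqrt d$,
$$\operatorname{vol}\big(Q_s\cap B(z,t)\big)\ge(t/\sqrt d)^d.\tag{3}$$
Indeed, $Q_s$ is convex, has diameter at most $2s$, and contains a cube of side $2s/\sqrt d$. Shrinking $Q_s$ towards $z$ by the factor $t/(2s)$ maps it into $Q_s\cap B(z,t)$.

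**Lemma 2.** *Let $c=(10\sqrt d)^{-d}$. In the Čech and Vietoris–Rips models, each row $\sigma$ has a region $A_\sigma\subseteq Q$, determined by $(X_i)_{i\in\sigma}$ alone, with the following property. If $\sigma$ is bad, then $A_\sigma$ contains no $X_v$ with $v\notin\sigma$, and $\operatorname{vol}A_\sigma\ge c\,\rho(\sigma)^d$.*

*Proof.* Write $r=\rho(\sigma)$.

**Case 1: Čech, or Vietoris–Rips with $k=1$.** Take $A_\sigma=Q\cap B_\sigma$. The ball has its centre in $Q$ and radius between $r/2$ and $\sqrt d/2$, so (3) gives the volume bound.

Every $v\notin\sigma$ with $X_v\in B_\sigma$ is addable. It remains to show that a bad row has no addable vertex. For $k=1$ this is (B). For Čech with $k\ge2$, suppose that $v$ is the smallest addable vertex. The two parts of Lemma 1 give $w<u<v$ with $w\notin\sigma$ and
$$X_w\in B_{\sigma-u+w}=B_{\sigma-u}=B_\sigma.$$
So $w$ is a smaller addable vertex, a contradiction.

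**Case 2: Vietoris–Rips with $k\ge2$.** The row $\sigma$ has $k-1\ge1$ removable vertices. Let $u$ be the smallest, put $s=|X_u|$, and take
$$A_\sigma=Q_s\cap\bigcap_{i\in\sigma}B(X_i,r).$$
Suppose that $\sigma$ is bad. A vertex $v\notin\sigma$ with $X_v\in A_\sigma$ would be addable and smaller than $u$. By Lemma 1(a) and the choice of $u$, there is no such vertex.

For the volume, take $w$ from Lemma 1(b). Both $X_u$ and $X_w$ lie in $Q_s$ and within distance $r$ of every $X_i$ with $i\in\sigma-u$. Since $X_w\notin A_\sigma$, we have
$$r<|X_u-X_w|\le\min(2r,2s).$$
Let $z=\frac23X_u+\frac13X_w\in Q_s$. Then $|z-X_u|\le\frac23r$, and for $i\in\sigma-u$,
$$|z-X_i|^2=\tfrac23|X_u-X_i|^2+\tfrac13|X_w-X_i|^2-\tfrac29|X_u-X_w|^2\le\tfrac79r^2<\left(\tfrac9{10}r\right)^2.$$
Hence $A_\sigma\supseteq Q_s\cap B(z,r/10)$, and (3) gives the volume bound. ∎

## 4. Proof of part 1

Fix distinct rows $\sigma,\sigma'$. Put $U=\sigma\cup\sigma'$ and $m=|U|$, so that $3\le m\le2k+2\le n/2$.

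Condition on $(X_i)_{i\in U}$. This fixes $r=\rho(\sigma)$, $\rho(\sigma')$ and $A_\sigma$. By Lemma 2, $\sigma$ can be bad only if $\operatorname{vol}A_\sigma\ge cr^d$ and the other $n-m\ge n/2$ points all miss $A_\sigma$. Therefore
$$\mathbb P(\sigma\text{ bad},\ \sigma'\prec\sigma)\le\mathbb E\Big[\mathbf 1_{\{\rho(\sigma')\le r\}}\,e^{-cnr^d/2}\Big].\tag{4}$$

Fix $a\in\sigma$ and $b\in\sigma'\setminus\sigma$. For each of the other $m-2$ vertices $i\in U$, put $Y_i=X_i-X_a$ if $i\in\sigma$, and $Y_i=X_i-X_b$ otherwise. If $\rho(\sigma')\le r$, then both simplices have diameter at most $2r$, so
$$\sum_i|Y_i|^d\le2k(2r)^d.$$
With $\gamma=c/(2^{d+2}k)$, the quantity inside the expectation in (4) is therefore at most $\prod_ie^{-\gamma n|Y_i|^d}$.

Given $X_a$ and $X_b$, the $Y_i$ are independent and have densities at most $1$. Hence
$$\mathbb P(\sigma\text{ bad},\ \sigma'\prec\sigma)\le\left(\int_{\mathbb R^d}e^{-\gamma n|y|^d}\,dy\right)^{m-2}=\left(\frac Cn\right)^{m-2},$$
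where $C=\int_{\mathbb R^d}e^{-\gamma|y|^d}\,dy<\infty$.

There are at most $(3n)^m$ pairs $(\sigma,\sigma')$ whose union has $m$ vertices. Thus
$$\mathbb EZ\le\sum_{m=3}^{2k+2}(3n)^m\left(\frac Cn\right)^{m-2}=O(n^2).$$
Together with (1) and (2), this completes the proof of the theorem. ∎

## 5. Two by-products

### Erdős–Rényi filtrations in higher degree

The case $k\ge2$ is left open in [GHKS] for lack of a suitable vanishing theorem over $\mathbb Z_2$. Our count needs no such theorem. It saves a factor of $n$ over the trivial bounds, although I do not claim that the result is sharp.

**Proposition.** *In the Erdős–Rényi model with $k\ge2$, we have $\mathbb E[\#R]=O(n^{2k+1})$ and $\mathbb E[\mathrm{cost}]=O(n^{3k+3})$.*

*Proof.* By symmetry, the law of $D$ is unchanged if we order the vertices by independent uniform marks in $[0,1]$, independent of the weights.

Fix distinct rows $\sigma,\sigma'$, and condition on the marks and weights inside $U=\sigma\cup\sigma'$. Let $p=\rho(\sigma)$, and let $t$ be the least mark of the $k-1$ removable vertices of $\sigma$. If $\sigma$ is bad, then by Lemma 1(a) no vertex outside $U$ is addable with mark below $t$. This has conditional probability at most
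$$(1-tp^{k+1})^{n/2}\le e^{-ntp^{k+1}/2}.$$
Given the weights, $t$ has density at most $k$. Averaging over $t$ therefore gives at most $2k/(np^{k+1})$.

The value $p$ has density $qp^{q-1}$, where $q=\binom{k+1}2\ge k+1$. Fix an edge of $\sigma'$ not contained in $\sigma$. The event $\sigma'\prec\sigma$ requires this edge to have weight at most $p$, which has conditional probability $p$. Hence
$$\mathbb P(\sigma\text{ bad},\ \sigma'\prec\sigma)\le\frac{2kq}n\int_0^1p^{\,q-k-1}\,dp=O(1/n).$$
Sum over the $O(n^{2k+2})$ pairs and apply (1) and (2). ∎

### Why Case 2 needs its own argument

An order is *good* in the sense of [GHKS] if no changed nonzero column has the same value as its pivot. The Vietoris–Rips section of the arXiv version of [GHKS] asserts that the order used here is good in every degree. This fails for $k=2$.

Take the following points, listed by increasing norm:
$$a=(0,0),\quad x=(5,5),\quad y=(5,-6),\quad z=(9,0),\quad b=(10,0).$$
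Here $|x-y|=11$ and $|a-b|=10$, and all other distances are below $10$. The first two columns are $axzb$ and $ayzb$, both of value $10$. The rows of value $10$ are $axb\prec ayb\prec azb$.

Both columns start with pivot $azb$. So the second is changed, and it ends with pivot $ayb$, which also has value $10$. This behaviour survives scaling into $Q$ and small perturbations, so it has positive probability. The proof above does not use good orders, and Case 2 of Lemma 2 covers such rows.
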